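\documentclass[a4paper,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\Sp{\mathbb{S}^d}
\newcommand\VV{\mathbb{V}}
\newcommand\HH{\mathcal{H}}
\newcommand\DD{\mathcal{D}}
\newcommand\EE{\mathcal{E}}
\newcommand\ep{\varepsilon}
\newcommand\dt{\,dt}
\newcommand\ds{\,ds}
\newcommand\dx{\,dx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Global weak solutions of the Skyrme and Faddeev models:\\the case of large data without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
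We prove that the Cauchy problems for the \emph{Skyrme} and the \emph{Faddeev} model in $\R^{1+3}$ have global weak solutions of finite energy for \emph{large} data, with no assumption of symmetry or of hyperbolicity. We only require that the initial map be Lipschitz and that the initial energy density have a finite fourth moment. The solutions attain the data strongly and keep their topological charge, and their energy never exceeds the initial one by more than a prescribed $\eta>0$. They are not unique, and we do not reach $\eta=0$.
\end{abstract}

\noindent{\small AMS Subject Classification: 35L72, 35Q75, 35D30, 35A01, 35A02.}
\smallskip

\noindent{\small Keywords: Skyrme model, Faddeev model, quasilinear wave equations, weak solutions, convex integration.}


\section{Introduction}

This paper is concerned with global existence for maps $u$ from Minkowski space $\R^{1+3}$ into the unit sphere $\Sp\subset\R^{d+1}$ that are critical for the Lagrangian
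\begin{equation}
 \label{eq-lag}
 L(Du)=\frac12\,\partial_\alpha u\cdot\partial^\alpha u+\frac14\,(\partial_\alpha u\wedge\partial_\beta u)\cdot(\partial^\alpha u\wedge\partial^\beta u).
\end{equation}
When $d=3$ this is Skyrme's model of nucleons (\cite{skyrme}), and when $d=2$ it is Faddeev's model of knotted solitons (\cite{faddeev}). If $J^\alpha$ denotes the derivative of $L$ with respect to $\partial_\alpha u$, the equations of motion read
\begin{equation}
 \label{eq-sk}
 \partial_\alpha J^\alpha+(J^\alpha\cdot\partial_\alpha u)\,u=0
\end{equation}
or, in the form of conservation laws,
\begin{equation}
 \label{eq-noether}
 \partial_\alpha(u\wedge J^\alpha)=0,
\end{equation}
and they are coupled with the initial conditions
\begin{equation}
 \label{eq-ic}
 u(0,x)=u_0(x),\qquad \partial_tu(0,x)=u_1(x),\qquad x\in\R^3.
\end{equation}

Without the quartic term, \eqref{eq-sk} is the wave map equation, for which J.~Shatah \cite{shatah} constructed global weak solutions with arbitrary data of finite energy (see \cite{gengwang} for a recent proof based on De Giorgi's minimization scheme). It is natural to ask whether global weak solutions exist for \eqref{eq-lag} as well. To our knowledge this has remained open, as the available global results concern smooth solutions in special regimes. Large \emph{equivariant} data are treated in \cite{li,gg1} for the Skyrme model, and in \cite{creek,gg2} for the planar Faddeev model. Without symmetry, the Faddeev model has been solved for small data in \cite{llz}, near geodesic solutions in \cite{lzz}, and for short-pulse data in \cite{lww}.

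There are two reasons why the argument for wave maps does not carry over. First, it relies on the fact that the current in \eqref{eq-noether} is \emph{linear} in $Du$, and hence passes to weak limits, whereas here $J^\alpha$ is cubic. Second, the system can lose hyperbolicity when the velocity is large (\cite{crutchfield,wong}), so that for general data there is not even a local theory to start from.

In Theorem~\ref{result} we prove that, nevertheless, global weak solutions exist for data of any size, and that their energy can be kept below $\EE_0+\eta$, where $\EE_0$ is the initial energy and $\eta>0$ is arbitrary. The form that the result takes in the two physical models is described in Section~\ref{sec-examples}.

The proof has two parts. In the first (Sections~\ref{sec-paths} and \ref{sec-energy}) we solve the equations up to a \emph{defect} that is small in $L^1(\R^3)$ at each time. The point is that a current of small mass, if placed where $\nabla\partial_tu$ is largest, dissipates energy at a rate proportional to the $L^\infty$ norm of $\nabla\partial_tu$. A suitably weighted energy then controls the Lipschitz constant of $u$, and a polygonal approximation can be continued for all times, whether or not the system is hyperbolic.

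In the second part (Section~\ref{sec-defect}) we remove the defect, at an energy cost that vanishes with its mass. Here the lack of weak continuity becomes a resource. The Lagrangian is only \emph{quadratic} along rank-one directions. As a consequence, a small and steep profile supported in a tiny ball behaves like a point particle, which carries a current comparable with its energy. Any defect can be approximately replaced with finitely many such particles, and an iteration leads to an exact solution.

This second part is an instance of convex integration. The scheme of correcting a subsolution, with estimates on each time slice, comes from the work of C.~De Lellis and L.~Sz\'ekelyhidi on the Euler equations (\cite{dls}), and was used for the Cauchy problem with general data by E.~Wiedemann (\cite{wiedemann}). Perturbations supported in disjoint straight tubes were introduced in \cite{daneri}, and the idea of concentrating them, with a defect measured in $L^1$, is due to S.~Modena and L.~Sz\'ekelyhidi (\cite{modena}). For related constructions for Euler--Lagrange equations, see \cite{mullersverak,colombotione}. In the first part we use the dominant energy condition, observed for the Skyrme model by G.~Gibbons (\cite{gibbons}), and a maximality argument in the spirit of \cite{brezisbrowder}. All the statements that we need are proved below.

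The result falls short of a full analogue of Shatah's theorem in two respects. The energy inequality holds only up to $\eta$, and the data have to be Lipschitz and to decay faster than finiteness of the energy would require.

\bigskip

\noindent\textbf{Remark on Notation.} Points of $\R^{1+3}$ are denoted by $z=(t,x)$, and $Du=(\partial_tu,\nabla u)$. Greek indices run from $0$ to $3$ and are raised with $\mathrm{diag}(-1,1,1,1)$, Latin indices run from $1$ to $3$, and repeated indices are summed. We set $m=d+1$,
\[
 (a\wedge b)\cdot(a'\wedge b')=(a\cdot a')(b\cdot b')-(a\cdot b')(b\cdot a'),\qquad (a\wedge b)\,c=(b\cdot c)\,a-(a\cdot c)\,b,
\]
and also $N(b)=b/|b|$, $\Pi(y)b=b-(b\cdot y)y$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Unless otherwise stated, function spaces, integrals and norms $\|\cdot\|_p$ refer to $x\in\R^3$.


\section{Functional setting and main results}

For $F=(F_0,\dots,F_3)\in(\R^m)^4$, the vector of \emph{minors} and the \emph{energy density} are
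\[
 \Lambda(F):=\big((F_\alpha)_\alpha,\,(F_\alpha\wedge F_\beta)_{\alpha<\beta}\big),\qquad e(F):=\tfrac12|\Lambda(F)|^2.
\]
The nonlinear terms of \eqref{eq-sk} are given by
\begin{equation}
 \label{eq-JW}
 \begin{aligned}
 J^\alpha(F)&=F^\alpha+(F^\alpha\wedge F^\beta)F_\beta,\\
 W(F)&:=J^\alpha(F)\cdot F_\alpha=F_\alpha\cdot F^\alpha+(F_\alpha\wedge F_\beta)\cdot(F^\alpha\wedge F^\beta).
 \end{aligned}
\end{equation}
Both are polynomials of degree two in $\Lambda(F)$. Hence they are locally integrable whenever the energy
\[
 \EE[u](t):=\int e\big(Du(t,x)\big)\dx
\]
is bounded. Our hypotheses on the data are the following.

\begin{assumption}
 \label{ass-data}
 Let $d\geq2$. The map $u_0:\R^3\to\Sp$ is Lipschitz and has a limit $y_\infty$ as $|x|\to\infty$. The field $u_1:\R^3\to\R^m$ is measurable, $u_0\cdot u_1=0$, and
 \[
  \int\langle x\rangle^4\big(|\nabla u_0|^2+|u_1|^2\big)\dx<\infty.
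 \]
 We write $\EE_0:=\int e(u_1,\nabla u_0)\dx$ and $p_0:=-J^0(u_1,\nabla u_0)$.\qed
\end{assumption}

For smooth maps \eqref{eq-sk} and \eqref{eq-noether} are equivalent. In the energy class the usual proof of this fact is not available, since $J^\alpha$ is merely locally integrable, and so we impose \emph{both} equations. To write them at once, let $V:=\R^m\oplus\bigwedge^2\R^m$, regard $\R^m$ as a subspace of $V$, and define
\[
 \Theta(y):\R^m\to V,\qquad\Theta(y)b:=\big(\Pi(y)b,\,y\wedge b\big).
\]
The elements of $\VV:=V^4\times\R^m$ are written as $Z=(Z^0,\dots,Z^3,Z^*)$, and $|Z|$ is the sum of the Euclidean norms of the five components. We define $\Gamma(y,F)\in\VV$ by
\[
 \Gamma^\alpha(y,F):=\big(J^\alpha(F),\,y\wedge J^\alpha(F)\big),\qquad\Gamma^*(y,F):=W(F)\,y,
\]
and we abbreviate $\Gamma[u]=\Gamma(u,Du)$ and $\Lambda[u]=\Lambda(Du)$. Then \eqref{eq-sk}\&\eqref{eq-noether} become $\partial_\alpha\Gamma^\alpha[u]+\Gamma^*[u]=0$.

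\begin{definition}
 A \emph{global weak solution} of \eqref{eq-sk}--\eqref{eq-ic} is a map $u\in H^1_{\text{loc}}([0,\infty)\times\R^3;\Sp)$ such that $\EE[u]\in L^\infty(0,\infty)$, $u(0)=u_0$ and
 \begin{equation}
  \label{eq-weak}
  \int_0^\infty\!\!\int\big(\Gamma^\alpha[u]\cdot\partial_\alpha\varphi-\Gamma^*[u]\cdot\varphi\big)\dx\dt=\int\Theta(u_0)p_0\cdot\varphi(0,x)\dx,\qquad\forall\varphi\in C_c^\infty(\R^4;V).
 \end{equation}
\end{definition}

\begin{theorem}
 \label{result}
 Let $u_0,u_1$ satisfy Assumption~\ref{ass-data} and let $\eta>0$. Then there is a map $u:[0,\infty)\times\R^3\to\Sp$ with the following properties.
 \begin{itemize}
  \item[(a)] \textbf{Weak solution}. The map $u$ is a global weak solution of \eqref{eq-sk}--\eqref{eq-ic}.
  \item[(b)] \textbf{Energy bound}. For a.e.\ $t>0$,
  \begin{equation}
   \label{eq-enineq}
   \EE[u](t)\leq\EE_0+\eta.
  \end{equation}
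  \item[(c)] \textbf{Strong attainment of the data}. As $t\downarrow0$ outside a null set, $\Lambda[u](t)\to\Lambda(u_1,\nabla u_0)$ in $L^2$. In particular, $\EE[u](t)\to\EE_0$.
  \item[(d)] \textbf{Topological charge}. For every $t\geq0$ the map $u(t)$ is continuous, tends to $y_\infty$ at infinity, and is homotopic to $u_0$ as a map from $\R^3\cup\{\infty\}$ to $\Sp$.
 \end{itemize}
 Moreover:
 \begin{itemize}
  \item[(e)] \textbf{Nonuniqueness}. There are infinitely many maps satisfying (a)--(d).
 \end{itemize}
\end{theorem}

\begin{remark}
 Assumption~\ref{ass-data} is satisfied by all smooth data with $\nabla u_0$ and $u_1$ compactly supported, and hence by data in every homotopy class. The weight $\langle x\rangle^4$ serves only to make the linear part of $J^\alpha$ integrable on $\R^3$.
\end{remark}

\begin{remark}
 The solutions are not expected to be smooth. We make no claim on the local conservation of energy and momentum, nor on the limit $\eta\downarrow0$.
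\end{remark}


\section{A preliminary tool: rank-one perturbations}
\label{sec-rankone}

Given $A\in\R^m$ and $k\in\R^4$, let $A\otimes k:=(k_\alpha A)_\alpha$. Since $A\wedge A=0$, for every $G\in(\R^m)^4$ the vector $\Lambda(G+A\otimes k)$ is an \emph{affine} function of $k$. By \eqref{eq-JW}, it follows that
\begin{equation}
 \label{eq-rankone}
 |\Lambda(G+A\otimes k)|\leq C(1+|A||k|),\qquad\big|\Gamma(y,G+A\otimes k)-\Gamma_2(y,G,A)[k]\big|\leq C(1+|k|),
\end{equation}
where $\Gamma_2$ is a quadratic form in $k$ whose coefficients are polynomials in $(y,G,A)$, and $C$ depends only on a bound for $|y|+|G|+|A|$.

We need $\Gamma_2$ in one situation only. Fix once and for all four linearly independent vectors $\gamma\in\R^4$ with $\gamma_\alpha\gamma^\alpha=-1$ and $\gamma^0>0$.

\begin{definition}
 A \emph{particle} is a triple $(y,c,\gamma)$, where $y\in\Sp$, $c\cdot y=0$, $|c|\leq1$, and $\gamma$ is one of the four vectors above. Its \emph{charge} is the vector $\Xi=\Xi(y,c,\gamma)\in\VV$ given by
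 \[
  \Xi^\alpha:=\gamma^\alpha\,\Theta(y)c,\qquad\Xi^*:=(1-2|c|^2)\,y.
 \]
\end{definition}

\begin{lemma}
 \label{lem-charge}
 Let $(y,c,\gamma)$ be a particle and let $a$ be a unit vector orthogonal to $y$ and $c$. If $k_\alpha\gamma^\alpha=0$ and $\zeta\in\R$, then
 \[
  \Gamma_2\big(y,(\gamma_\alpha c)_\alpha,\zeta a\big)[k]=\zeta^2\,(k_\alpha k^\alpha)\,\Xi(y,c,\gamma),\qquad|k|^2\leq C\,k_\alpha k^\alpha.
 \]
\end{lemma}

\begin{proof}
 The inequality holds because the Minkowski metric is positive definite on the orthogonal complement of a timelike vector. For the identity we can take $\zeta=1$. Setting $F_\alpha=\gamma_\alpha c+k_\alpha a$ and $\kappa=k_\alpha k^\alpha$, from \eqref{eq-JW} we find
 \[
  J^\alpha(F)=(1+\kappa)\,\gamma^\alpha c+(1-|c|^2)\,k^\alpha a,\qquad W(F)=-|c|^2+(1-2|c|^2)\,\kappa,
 \]
 and it suffices to collect the terms of degree two in $k$.
\end{proof}

\noindent Such a vector $a$ exists because $d\geq2$. Next we show that the charges positively span $\VV$, even if $y$ is confined to a small cap.

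\begin{lemma}
 \label{lem-span}
 For every $\delta>0$ there is a constant $C_\delta$ with the following property. Given $y_0\in\Sp$ and $R\in\VV$, there are finitely many particles $(y_l,c_l,\gamma_l)$ and numbers $\lambda_l\geq0$ such that
 \[
  R=\sum_l\lambda_l\,\Xi(y_l,c_l,\gamma_l),\qquad|y_l-y_0|\leq\delta,\qquad\sum_l\lambda_l\leq C_\delta|R|.
 \]
\end{lemma}

\begin{proof}
 By rotation invariance we can fix $y_0$. It is enough to show that $0$ is interior to the convex hull of the charges with $|y-y_0|\leq\delta$, that is, that a linear functional which is nonnegative on all of them must vanish. So let $A_\alpha\in V$ and $B\in\R^m$ satisfy
 \[
  \gamma^\alpha A_\alpha\cdot\Theta(y)c+(1-2|c|^2)\,B\cdot y\geq0
 \]
 for all these particles. The choice $c=0$ gives $B\cdot y\geq0$, while adding the inequalities for $\pm c$, with $|c|=1$, gives $B\cdot y\leq0$. Hence $B=0$. Using again $\pm c$, and the linear independence of the four $\gamma$'s, we get $A_\alpha\cdot\Theta(y)c=0$ for each $\alpha$.

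 For $c\perp y$ we can write $A_\alpha\cdot\Theta(y)c=(b+\Omega y)\cdot c$, where the vector $b$ and the skew-symmetric matrix $\Omega$ represent the two components of $A_\alpha$. Therefore $b+\Omega y=(b\cdot y)y$ on an open subset of $\Sp$ and, by analyticity, on all of $\Sp$. Separating the odd and the even part in $y$, we conclude that $\Omega=0$ and $b=0$.
\end{proof}


\section{Approximate evolutions and first properties}
\label{sec-paths}

The approximate solutions are best described in Hamiltonian variables. Write $F=(v,G)$, with $v\in\R^m$ and $G=(G_1,G_2,G_3)$, and let
\[
 M(G):=(1+|G|^2)\,\mathrm{Id}-G_i\otimes G_i,\qquad\mathrm{Id}\leq M(G)\leq(1+|G|^2)\,\mathrm{Id}.
\]
Then $L(v,G)=-\frac12v\cdot M(G)v+e(0,G)$, so that $J^0(v,G)=-M(G)v$. The Hamiltonian
\[
 H(G,p):=\max_v\big(p\cdot v+L(v,G)\big)=\tfrac12\,p\cdot M(G)^{-1}p+e(0,G)
\]
satisfies
\begin{equation}
 \label{eq-ham}
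 H=e(v,G),\qquad\partial_pH=v,\qquad\partial_{G_i}H=J^i(v,G),\qquad\text{where }v=M(G)^{-1}p.
\end{equation}

\begin{lemma}
 For every $\xi\in\R^3$,
 \begin{equation}
  \label{eq-dec}
  |\xi_i\,J^i(v,G)\cdot v|\leq|\xi|\,e(v,G).
 \end{equation}
 Moreover, if $u$ is a locally Lipschitz map into $\Sp$, then a.e.
 \begin{equation}
  \label{eq-theta}
  \Gamma^\alpha[u]=\Theta(u)J^\alpha(Du),\qquad\Gamma^*[u]=-\partial_\alpha\big(\Theta(u)\big)J^\alpha(Du).
 \end{equation}
\end{lemma}

\begin{proof}
 After a rotation of $\R^3$ we can take $\xi=(1,0,0)$. Then $J^1\cdot v=G_1\cdot v+(G_1\wedge G_j)\cdot(v\wedge G_j)$, and \eqref{eq-dec} follows from Young's inequality.

 The first identity in \eqref{eq-theta} holds because $J^\alpha\cdot u=0$. For the same reason, $\partial_\alpha(\Theta(u))J^\alpha=(-Wu,\,\partial_\alpha u\wedge J^\alpha)$. Now, $J^\alpha=\big((1+\operatorname{tr}B)\mathrm{Id}-B\big)F^\alpha$ with $B=F_\beta\otimes F^\beta$ symmetric. Thus $J^\alpha\otimes F_\alpha=(1+\operatorname{tr}B)B-B^2$ is symmetric, and $F_\alpha\wedge J^\alpha=0$.
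\end{proof}

Let $X:=L^2(\langle x\rangle^4dx)$, and note that $X\hookrightarrow L^1\cap L^2$. We call \emph{state} a pair $(u,p)$, where $u:\R^3\to\Sp$ is Lipschitz, $\nabla u$ and $p$ belong to $X$, and $p\cdot u=0$. In particular, $(u_0,p_0)$ is a state. For a fixed $\ep\in(0,1)$, we introduce the weight
\begin{equation}
 \label{eq-omega}
 \omega(t,x):=1+\ep e^{-4t}\langle x\rangle^4,\qquad\text{which satisfies}\qquad|\nabla\omega|\leq-\partial_t\omega\leq4\omega.
\end{equation}
Along a curve of states $(u(t),p(t))$, we define the \emph{weighted energy} and the \emph{speed} as
\[
 \HH(t):=\int\omega(t,x)\,H\big(\nabla u(t),p(t)\big)\dx,\qquad\DD(t):=\|\partial_tu(t)\|_\infty+\frac{\|\nabla\partial_tu(t)\|_\infty}{1+\|\nabla u(t)\|_\infty}.
\]

\begin{remark}
 \label{rem-cont}
 Suppose that $G_k\to G$ in $X\cap L^\infty$, and that $v_k\to v$ and $p_k\to p$ in $X$. Then $\Lambda(v_k,G_k)$ and $J^0(v_k,G_k)$ converge in $X$, as they are affine in $v$ and vanish at the origin. Consequently, by \eqref{eq-JW} and \eqref{eq-ham}, the functions $J^i(v_k,G_k)$, $W(v_k,G_k)$ and $\langle x\rangle^4H(G_k,p_k)$ converge in $L^1$.
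\end{remark}

Our building blocks are the following curves. Let $(\bar u,\bar p)$ be a state and $\bar t\geq0$. A \emph{control} consists of a compactly supported Lipschitz field $w$ with $w\cdot\bar u=0$, and of fields $j^1,j^2,j^3,\sigma\in C_c^\infty(\R^3;\R^m)$. If the control is piecewise constant in time, the corresponding \emph{elementary path} is
\begin{equation}
 \label{eq-path}
 u(t):=N\Big(\bar u+\int_{\bar t}^tw\ds\Big),\qquad j^0(t):=-\bar p-\int_{\bar t}^t(\partial_ij^i+\sigma)\ds,\qquad p(t):=-\Pi\big(u(t)\big)j^0(t).
\end{equation}
The argument of $N$ has length at least $1$. With this path we associate the $V$-valued fields
\[
 P^\alpha:=\Theta(u)j^\alpha,\qquad Q:=-\partial_\alpha\big(\Theta(u)\big)j^\alpha+\Theta(u)\sigma.
\]
Since $\partial_\alpha j^\alpha=-\sigma$ and $\Theta(u)u=0$, we have
\begin{equation}
 \label{eq-PQ}
 \partial_\alpha P^\alpha+Q=0,\qquad P^0=-\Theta(u)p.
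\end{equation}
The failure of $u$ to be a solution is measured by the \emph{residual}
\begin{equation}
 \label{eq-res}
 r(t):=\sum_\alpha\|P^\alpha(t)-\Gamma^\alpha[u](t)\|_1+\|Q(t)-\Gamma^*[u](t)\|_1.
\end{equation}
In view of \eqref{eq-theta}, there is a constant $C_1$, depending only on $d$, such that
\begin{equation}
 \label{eq-resest}
 r(t)\leq C_1\int\Big(\sum_\alpha(1+|\partial_\alpha u|)\,|j^\alpha-J^\alpha(Du)|+|\sigma|\Big)\dx.
\end{equation}

We say that a map $u:I\times\R^3\to\Sp$ is \emph{regular} on the open interval $I$ if it is locally Lipschitz and $t\mapsto Du(t)$ is continuous from $I$ to $L^2_{\text{loc}}$. On an interval where the control is constant, the map $u$ in \eqref{eq-path} is regular and of class $C^1$ with values in $W^{1,\infty}$. Moreover, by Remark~\ref{rem-cont}, $\EE[u]$ is continuous there, and the differences in \eqref{eq-res} are continuous with values in $L^1$.

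\begin{lemma}[Initial layer]
 \label{lem-layer}
 There is an elementary path issuing from $(u_0,p_0)$ at time $0$, with a control that is constant on the intervals $(t_{k+1},t_k)$ for some sequence $t_k\downarrow0$, such that $\partial_tu\in L^1(0,t_1;W^{1,\infty})$ and, as $t\downarrow0$,
 \[
  r(t)\to0,\qquad\HH(t)\to\HH(0),\qquad\Lambda[u](t)\to\Lambda(u_1,\nabla u_0)\quad\text{in }L^2.
 \]
\end{lemma}

\begin{proof}
 Applying $\Pi(u_0)$ to test functions, we find compactly supported Lipschitz fields $w_k\perp u_0$ with $w_k\to u_1$ in $X$. Choose also $j^i_k\in C_c^\infty$ with $j_k^i\to J^i(u_1,\nabla u_0)$ in $L^1$. Then let $t_k\downarrow0$ so fast that
 \[
  \sum_kt_k\big(\|w_k\|_{W^{1,\infty}}+\|\nabla w_k\|_X+\|\partial_ij_k^i\|_X\big)<\infty,
 \]
 and use the control $(w_k,j_k,0)$ on $(t_{k+1},t_k)$. By \eqref{eq-path}, $\partial_tu$ is integrable with values in $W^{1,\infty}$. As $t\downarrow0$, we have $\nabla u(t)\to\nabla u_0$ in $X\cap L^\infty$, while $\partial_tu(t)\to u_1$, $j^0(t)\to-p_0$ and $p(t)\to p_0$ in $X$. The claims now follow from Remark~\ref{rem-cont} and \eqref{eq-resest}.
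\end{proof}


\section{The weighted energy}
\label{sec-energy}

The next lemma is the core of the first part of the proof. From any state one can move with a small residual, in such a way that the weighted energy pays for the speed.

\begin{lemma}[Dissipative step]
 \label{lem-step}
 There is a constant $c_0>0$, depending only on $d$, with the following property. For every state $(\bar u,\bar p)$, every $\bar t\geq0$ and every $\lambda>0$, there is a time-independent control whose elementary path satisfies
 \[
  r(\bar t)<\lambda,\qquad\EE[u](\bar t)<\HH(\bar t)+\lambda,\qquad\HH'(\bar t)+c_0\lambda\,\DD(\bar t)<\lambda.
 \]
\end{lemma}

\begin{proof}
 All quantities are evaluated at $t=\bar t$. Set
 \[
  \ell:=1+\|\nabla\bar u\|_\infty,\qquad v:=M(\nabla\bar u)^{-1}\bar p,\qquad K^i:=J^i(v,\nabla\bar u),\qquad\mu:=\frac{\lambda}{4C_1}.
 \]
 Note that $v\in X$, $v\cdot\bar u=0$ and $K^i\in L^1$.

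 A time-independent control changes the state only on a compact set, where $(\nabla u,p)$ is a $C^1$ curve in $L^\infty\times L^2$. At $t=\bar t$ we have $\partial_tu=w$ and $\partial_tp=\Pi(\bar u)(\partial_ij^i+\sigma)-(w\cdot\bar p)\bar u$. Hence $\HH$ is of class $C^1$ and, by \eqref{eq-ham},
 \begin{equation}
  \label{eq-Hder}
  \HH'(\bar t)=\int\partial_t\omega\,H\dx+\int\omega\,K^i\cdot\partial_iw\dx+\int\omega\,v\cdot(\partial_ij^i+\sigma)\dx.
 \end{equation}

 \emph{The velocity.} Let $\chi\in C_c^\infty$ satisfy $0\leq\chi\leq1$ and $|\nabla\chi|\leq1$, and let $\varrho\geq0$ be an even mollifier with compact support. We take
 \[
  g:=\varrho*(\chi\omega v),\qquad w:=\omega^{-1}\Pi(\bar u)g,\qquad D:=\|g\|_\infty+\ell^{-1}\|\nabla g\|_\infty.
 \]
 By \eqref{eq-omega}, there is a constant $C_2\geq1$, depending only on $d$, such that
 \begin{equation}
  \label{eq-wD}
  \DD(\bar t)\leq\|\omega w\|_\infty+\ell^{-1}\|\omega\nabla w\|_\infty\leq C_2D.
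 \end{equation}
 Choosing $\chi=1$ on a large ball, and then $\varrho$ very concentrated, we can make $\|w-v\|_X$ as small as we please. This choice will be made last.

 \emph{The current.} We choose $\bar\jmath^{\,i}\in C_c^\infty$, independently of $\chi$ and $\varrho$, so that
 \begin{equation}
  \label{eq-jbar}
  \ell\sum_i\|K^i-\bar\jmath^{\,i}\|_1\leq\frac{\mu}{8C_2},\qquad-\int\partial_i\omega\;\bar\jmath^{\,i}\cdot v\dx\leq\int|\nabla\omega|\,H\dx+\frac\lambda2.
 \end{equation}
 To this end, multiply $K^i$ by the characteristic function of $\{|v|+|x|\leq n\}$, with $n$ large. The resulting field is bounded, compactly supported and close to $K^i$ in $L^1$. By \eqref{eq-dec}, it satisfies the second inequality without the term $\lambda/2$. A fine mollification of it then satisfies \eqref{eq-jbar}.

 \emph{The dissipation.} By the definition of $D$, there are $x_0\in\R^3$ and a unit vector $\xi\in\R^m$ such that
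 \[
  \text{either}\qquad\xi\cdot g(x_0)\geq D/2\qquad\text{or}\qquad\xi\cdot\partial_kg(x_0)\geq\ell D/4\quad\text{for some }k.
 \]
 Let $b(x):=\varrho(x-x_0)\xi$, so that
 \[
  \xi\cdot g(x_0)=\int\chi\omega\,v\cdot b\dx,\qquad\xi\cdot\partial_kg(x_0)=-\int\chi\omega\,v\cdot\partial_kb\dx.
 \]
 In the first case we set $j^i=\bar\jmath^{\,i}$ and $\sigma=-\mu\chi b$. In the second we set $j^i=\bar\jmath^{\,i}+\delta_{ik}\,\mu\ell^{-1}\chi b$ and $\sigma=-\mu\ell^{-1}(\partial_k\chi)\,b$. In both cases
 \begin{equation}
  \label{eq-diss}
  \ell\sum_i\|j^i-\bar\jmath^{\,i}\|_1+\|\sigma\|_1\leq2\mu,\qquad\int\omega\,v\cdot(\partial_ij^i+\sigma-\partial_i\bar\jmath^{\,i})\dx\leq-\frac{\mu D}{4}.
 \end{equation}

 \emph{Conclusion.} In \eqref{eq-Hder} we write $K^i=(K^i-\bar\jmath^{\,i})+\bar\jmath^{\,i}$. By \eqref{eq-wD} and \eqref{eq-jbar}, the first piece contributes at most $\mu D/8$. Integrating the second by parts and using \eqref{eq-diss}, we obtain
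 \[
  \HH'(\bar t)\leq\int\big(\partial_t\omega\,H-\partial_i\omega\;\bar\jmath^{\,i}\cdot v\big)\dx+\int(v-w)\cdot\partial_i(\omega\bar\jmath^{\,i})\dx-\frac{\mu D}8.
 \]
 The first integral is at most $\lambda/2$, by \eqref{eq-omega} and \eqref{eq-jbar}. The second is less than $\lambda/2$ if $\|w-v\|_X$ is small. Recalling \eqref{eq-wD}, we get the third inequality of the statement with $c_0=(32C_1C_2)^{-1}$.

 Furthermore, \eqref{eq-resest}, \eqref{eq-jbar} and \eqref{eq-diss} give
 \[
  r(\bar t)\leq C_1\Big(3\mu+\int(1+|w|)\,|M(\nabla\bar u)(w-v)|\dx+\ell\sum_i\|K^i-J^i(w,\nabla\bar u)\|_1\Big),
 \]
 and the right hand side tends to $3\lambda/4$ as $w\to v$ in $X$. In the same limit $\EE[u](\bar t)\to\int H\dx\leq\HH(\bar t)$, and the proof is complete.
\end{proof}

\noindent We can now construct a global approximate solution.

\begin{proposition}[Approximate solutions]
 \label{prop-approx}
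 For every $\ep\in(0,1)$ there exist a closed, countable and unbounded set $\Sigma\subset[0,\infty)$ containing $0$, a map $u:[0,\infty)\times\R^3\to\Sp$ and a \emph{defect} $R:(0,\infty)\setminus\Sigma\to L^1(\R^3;\VV)$ such that:
 \begin{itemize}
  \item[(i)] $u(0)=u_0$, $u\in W^{1,1}_{\text{loc}}([0,\infty);W^{1,\infty})$, and every $u(t)$ tends to $y_\infty$ at infinity;
  \item[(ii)] on each component of $(0,\infty)\setminus\Sigma$, $u$ is regular and $R$ is continuous;
  \item[(iii)] \eqref{eq-weak} holds with $\Gamma[u]+R$ in place of $\Gamma[u]$;
  \item[(iv)] for $t\notin\Sigma$ one has $\|R(t)\|_1\leq\ep$ and $\EE[u](t)\leq\EE_0+C\ep$, where $C$ depends only on the data;
  \item[(v)] as $t\downarrow0$ outside $\Sigma$, $R(t)\to0$ in $L^1$ and $\Lambda[u](t)\to\Lambda(u_1,\nabla u_0)$ in $L^2$.
 \end{itemize}
\end{proposition}

\begin{proof}
 An \emph{admissible path} on $[0,T]$ consists of a curve of states $(u(t),p(t))$, of $V$-valued fields $P^i,Q$, and of a closed countable set $\Sigma\subset[0,T]$ containing $0$ and $T$, subject to the following conditions. Here $P^0:=-\Theta(u)p$, and $r$ is defined by \eqref{eq-res}.
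 \begin{itemize}
  \item[(A1)] On each component of $[0,T]\setminus\Sigma$, $u$ is regular and the differences in \eqref{eq-res} are continuous with values in $L^1$.
  \item[(A2)] Property (i) holds on $[0,T]$ and, for every $t\in[0,T]$,
  \[
   \Theta\big(u(t)\big)p(t)=\Theta(u_0)p_0+\int_0^t(\partial_iP^i+Q)\ds\qquad\text{in the sense of distributions.}
  \]
  \item[(A3)] For $t\notin\Sigma$, $r(t)\leq\ep e^{-t}$ and $\EE[u](t)\leq\HH(t)+\ep$.
  \item[(A4)] For every $t\in[0,T]$,
  \[
   \HH(t)+c_0\ep\int_0^te^{-s}\,\DD(s)\ds\leq\HH(0)+\ep(2-e^{-t}).
  \]
 \end{itemize}
 By (A3) and (A4), $\EE[u]\leq\HH(0)+3\ep$. Hence $P^i(t)$ and $Q(t)$ are bounded in $L^1_{\text{loc}}$, uniformly in $t$.

 The path of Lemma~\ref{lem-layer}, restricted to $[0,t_k]$ with $k$ large, is admissible. We consider all its admissible extensions, partially ordered by extension.

 \emph{No path is maximal.} Given an admissible path on $[0,T]$, apply Lemma~\ref{lem-step} to its final state, with $\bar t=T$ and $\lambda=\ep e^{-T}$. The three inequalities are strict, so that by continuity they persist for a short time, with $\lambda$ replaced by $\ep e^{-t}$. Integrating the third one and recalling \eqref{eq-PQ}, we obtain a longer admissible path.

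 \emph{A chain with bounded final times has an upper bound.} We can assume that the supremum $T$ of the final times is not attained, and consider the union of the chain, which is defined on $[0,T)$. By (A4), $\DD\in L^1(0,T)$. The function $\ell(t)=1+\|\nabla u(t)\|_\infty$ satisfies
 \[
  \ell(t)\leq\ell(0)+\int_0^t\DD(s)\,\ell(s)\ds,
 \]
 and is therefore bounded, by Gr\"onwall's lemma. Thus $\partial_tu\in L^1(0,T;W^{1,\infty})$, and $u(t)$ has a limit $u(T)$ in $W^{1,\infty}$ as $t\uparrow T$.

 Since $|p|^2\leq2\ell^2H$, the field $p(t)$ is bounded in $X$. It is also the first component of $\Theta(u)p$, and so by (A2) it converges in the sense of distributions. Hence $p(t)$ has a weak limit $p(T)$ in $X$, with $p(T)\cdot u(T)=0$, and (A2) holds at $t=T$.

 On every ball $\omega$ and $\nabla u$ converge uniformly, while $H$ is nonnegative and convex in $p$. It follows that $\HH(T)\leq\liminf_{t\uparrow T}\HH(t)$. In particular, $(u(T),p(T))$ is a state and (A4) holds at $t=T$. Finally, the union of the sets $\Sigma$ is countable, since the chain has a cofinal sequence, and it becomes closed once $T$ is added. This yields the upper bound.

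 \emph{Conclusion.} By Zorn's lemma, these two facts force the existence of a chain with unbounded final times. Its union is a path on $[0,\infty)$ satisfying (A1)--(A4).

 Write $Q=Q_1+Q_2$, with $Q_1\in\R^m$ and $Q_2\in\bigwedge^2\R^m$. As $\Gamma^*$ takes values in $\R^m$, we have $\|Q_2(t)\|_1\leq r(t)$. We move this part of the source into the current, by setting
 \[
  R:=\Big(P^0+\int_0^tQ_2\ds,\ P^1,\ P^2,\ P^3,\ Q_1\Big)-\Gamma[u].
 \]
 Then (i)--(iii) follow from (A1) and (A2). Moreover,
 \[
  \|R(t)\|_1\leq r(t)+\int_0^tr(s)\ds\leq\ep,\qquad\HH(0)=\EE_0+\ep\int\langle x\rangle^4e(u_1,\nabla u_0)\dx.
 \]
 This gives (iv) and, together with Lemma~\ref{lem-layer}, also (v).
\end{proof}


\section{Removal of the defect}
\label{sec-defect}

Throughout this section $I$ is a bounded open interval. We say that a field $Z\in L^1(I\times\R^3;\VV)$ is \emph{balanced} if its extension by zero satisfies $\partial_\alpha Z^\alpha+Z^*=0$ in the sense of distributions on the whole of $\R^4$. Balanced fields form a closed subspace of $L^1$, and adding one of them to $\Gamma[u]$ does not affect \eqref{eq-weak}.

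\begin{lemma}[Insertion of particles]
 \label{lem-insert}
 For every $\delta\in(0,1/8]$ there is a constant $K_\delta\geq1$ with the following property. Let $u$ be regular on $I$, let $R:I\to L^1(\R^3;\VV)$ be continuous with compact support, and let $\lambda>0$. Then there exist a regular map $u'$, equal to $u$ outside a compact subset of $I\times\R^3$, and a balanced field $Z\in C_c(I;L^1)$, such that for every $t\in I$
 \begin{gather}
  \label{eq-ins1}\big\|(\Gamma[u']-\Gamma[u]-R-Z)(t)\big\|_1\leq\lambda,\\
  \label{eq-ins2}\big\|(\Lambda[u']-\Lambda[u])(t)\big\|_2^2+\|Z(t)\|_1\leq K_\delta\|R(t)\|_1+\lambda,\\
  \label{eq-ins3}\|(u'-u)(t)\|_\infty\leq7\delta,\qquad\|(u'-u)(t)\|_2\leq\lambda.
 \end{gather}
\end{lemma}

\begin{proof}
 By density we can assume that $R\in C_c(I\times\R^3;\VV)$. We use three small parameters $\tau$, $h$ and $\rho$, chosen in this order. The constants in $O(h)$ may depend on $\tau$, and those in $O(\rho)$ on $\tau$ and $h$; both may depend on $u$ and $R$. The constants $C$ depend only on $d$ and on the four vectors $\gamma$. All estimates are uniform in $t$.

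 \emph{Step 1: decomposition of $R$.} Choose finitely many points $z_i\in\operatorname{supp}R$ and functions $\psi_i\in C_c^\infty(B(z_i,\tau))$, with $\sum\psi_i^2\leq1$ everywhere and $\sum\psi_i^2=1$ on $\operatorname{supp}R$. As $\tau\to0$, we have $\sum\psi_i^2R(z_i)\to R$ and $\sum\psi_i^2|R(z_i)|\to|R|$, uniformly and with supports in a fixed compact subset of $I\times\R^3$.

 Apply Lemma~\ref{lem-span} to each $R(z_i)$, with $y_0=u(z_i)$, and relabel. We obtain finitely many points $z_\nu$, particles $(y_\nu,c_\nu,\gamma_\nu)$ with charges $\Xi_\nu$, and functions $\theta_\nu\in C_c^\infty(B(z_\nu,\tau))$, such that $|y_\nu-u(z_\nu)|\leq\delta$ and
 \begin{equation}
  \label{eq-decomp}
  \Big\|\sum_\nu\theta_\nu^2(t)\,\Xi_\nu-R(t)\Big\|_1=o(1),\qquad\sum_\nu\int\theta_\nu^2(t,x)\dx\leq C_\delta\|R(t)\|_1+o(1)\qquad\text{as }\tau\to0.
 \end{equation}
 Let $a_\nu$ be a unit vector orthogonal to $y_\nu$ and $c_\nu$. Using the exponential map of $\Sp$, define
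 \[
  Y_\nu(z):=\exp_{y_\nu}\big((\gamma_\nu)_\alpha(z-z_\nu)^\alpha\,c_\nu\big).
 \]
 Then $\partial_\alpha Y_\nu=(\gamma_\nu)_\alpha\,\tilde c_\nu(z)$, where $(Y_\nu(z),\tilde c_\nu(z),\gamma_\nu)$ is a particle and $a_\nu$ is orthogonal to both $Y_\nu(z)$ and $\tilde c_\nu(z)$. If $\tau$ is small, then $B(z_\nu,3\tau)\Subset I\times\R^3$, and on this ball
 \begin{equation}
  \label{eq-freeze}
  |Y_\nu-u|\leq3\delta,\qquad|\Xi(Y_\nu,\tilde c_\nu,\gamma_\nu)-\Xi_\nu|\leq C\tau.
 \end{equation}

 \emph{Step 2: world lines.} Let $v_\nu:=(\gamma_\nu^1,\gamma_\nu^2,\gamma_\nu^3)/\gamma_\nu^0$, and divide $\R^3$ into cubes $K$ of side $h$. For each pair $(\nu,K)$ choose a point $\xi_{\nu,K}$ in the interior of $K$, in such a way that the lines $\{x=\xi_{\nu,K}+tv_\nu\}$ are pairwise disjoint in $\R^4$. This can be done inductively, since each line excludes only a null set of choices for any other. Set
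 \[
  \zeta_{\nu,K}(t):=h^{3/2}\,\theta_\nu(t,\xi_{\nu,K}+tv_\nu).
 \]
 We keep only the finitely many pairs for which $\zeta_{\nu,K}\not\equiv0$. Since $\theta_\nu$ is smooth,
 \begin{equation}
  \label{eq-riemann}
  \Big\|\sum_K\zeta_{\nu,K}^2(t)\,h^{-3}\mathbf 1_K(\,\cdot-tv_\nu)-\theta_\nu^2(t)\Big\|_1=O(h).
 \end{equation}
 We take $\rho<\tau$ so small that $B(\xi_{\nu,K},2\rho)\subset K$, and that the tubes $\{|x-\xi_{\nu,K}-tv_\nu|\leq2\rho,\ t\in I\}$ are pairwise disjoint. Outside the tubes we set $u'=u$.

 \emph{Step 3: the map in one tube.} Fix $(\nu,K)$, drop these indices, and write $\xi=x-tv$ and $\bar\xi=\xi_{\nu,K}$. Every function $f$ of $\xi$ satisfies $\gamma^\alpha\partial_\alpha f=0$. By Lemma~\ref{lem-charge},
 \[
  \kappa:=\partial_\alpha f\,\partial^\alpha f
 \]
 is a nonnegative function of $\xi$, comparable with $|Df|^2$. We choose $f\in C_c^\infty(B(\bar\xi,\rho))$ with
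 \[
  \|f\|_\infty\leq\rho,\qquad\int\kappa\,d\xi=1,
 \]
 which is achieved by a rapidly oscillating function. Then $\|Df\|_2\leq C$ and $\|Df\|_1\leq C\rho^{3/2}$.

 Let $\chi(\xi)$ be a cutoff equal to $1$ on $B(\bar\xi,\rho)$ and supported in $B(\bar\xi,2\rho)$, with $|D\chi|\leq C/\rho$. Let $\beta(z)$ be a cutoff, independent of $\rho$, equal to $1$ on $B(z_\nu,2\tau)$ and supported in $B(z_\nu,3\tau)$. In the tube we define
 \[
  u':=N\big(u+\chi\,\beta\,(Y-u)+\zeta(t)\,f\,a\big).
 \]
 By \eqref{eq-freeze}, the argument of $N$ differs from $u$ by at most $3\delta+O(\rho)$. Hence, for small $\rho$, $u'$ is well defined and regular, and \eqref{eq-ins3} holds.

 In the shell $\rho\leq|\xi-\bar\xi|\leq2\rho$ we have $Du'=G+A\otimes D\chi$. Where $u'\neq u$, the coefficients $G$ and $A$ are bounded independently of $\rho$. By \eqref{eq-rankone}, the quantity $|\Gamma[u']-\Gamma[u]|+|\Lambda[u']-\Lambda[u]|^2$ is $O(\rho^{-2})$ in the shell, and so its integral over each time slice is $O(\rho)$.

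 In the core $|\xi-\bar\xi|<\rho$ we have $u'=\Phi(z,f)$, where $\Phi(z,s)=N(u+\beta(Y-u)+\zeta sa)$. Therefore
 \[
  Du'=G+A\otimes Df,\qquad G=D_z\Phi(z,f),\qquad A=\partial_s\Phi(z,f).
 \]
 If $\zeta(t)=0$, then $A=0$, and both $\Gamma[u']-\Gamma[u]$ and $\Lambda[u']-\Lambda[u]$ are bounded independently of $\rho$. If $\zeta(t)\neq0$, then the time slice of the core lies in $B(z_\nu,2\tau)$, where $\Phi=N(Y+\zeta sa)$. Since $|f|\leq\rho$ and $a\perp Y$, there we have
 \[
  G=DY+O(\rho),\qquad A=\zeta a+O(\rho).
 \]
 In both cases we apply \eqref{eq-rankone}, Lemma~\ref{lem-charge} and \eqref{eq-freeze}. Adding the contribution of the shell, and integrating over the time slice of the tube, we find
 \begin{equation}
  \label{eq-tube}
  \begin{aligned}
  \int\big|\Gamma[u']-\Gamma[u]-\zeta^2\kappa\,\Xi\big|\dx&\leq C\tau\zeta^2+O(\rho),\\
  \int\big|\Lambda[u']-\Lambda[u]\big|^2\dx&\leq C\zeta^2+O(\rho).
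  \end{aligned}
 \end{equation}

 \emph{Step 4: the balanced field.} The functions $\kappa$ and $h^{-3}\mathbf 1_K$ are probability densities on the convex set $K$. Hence their difference $\mu:=\kappa-h^{-3}\mathbf 1_K$ can be written as
 \[
  \mu=\partial_iB^i,\qquad\operatorname{supp}B\subset K,\qquad\|B\|_1\leq Ch.
 \]
 Indeed, for every test function $\phi$,
 \[
  \int\mu\,\phi\,d\xi=h^{-3}\int_K\int_K\int_0^1\kappa(\xi)\,\nabla\phi\big(\xi'+s(\xi-\xi')\big)\cdot(\xi-\xi')\ds\,d\xi'\,d\xi,
 \]
 and the right hand side is the integral of $\nabla\phi$ against an absolutely continuous vector measure of mass at most $\sqrt3\,h$.

 Recall that $\Xi^\alpha=\gamma^\alpha\Theta(y)c$. Evaluating $\mu$ and $B$ at $\xi=x-tv$, we define
 \[
  Z^0:=\zeta^2\mu\,\Xi^0,\qquad Z^i:=\zeta^2\mu\,\Xi^i-B^i\big((\zeta^2)'\,\Xi^0+\zeta^2\,\Xi^*\big),\qquad Z^*:=\zeta^2\mu\,\Xi^*.
 \]
 Since $\gamma^\alpha\partial_\alpha\mu=0$, we have $\partial_\alpha(\zeta^2\mu\,\Xi^\alpha)=(\zeta^2)'\mu\,\Xi^0$, and so this field is balanced. From now on $Z$ denotes the sum of these fields over all pairs $(\nu,K)$. There are $O(h^{-3})$ pairs, and $\zeta^2+|(\zeta^2)'|=O(h^3)$, whence
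 \begin{equation}
  \label{eq-Z}
  \Big\|Z-\sum_{\nu,K}\zeta_{\nu,K}^2\,\big(\kappa_{\nu,K}-h^{-3}\mathbf 1_K\big)(\,\cdot-tv_\nu)\;\Xi_\nu\Big\|_1=O(h).
 \end{equation}

 \emph{Step 5: conclusion.} By \eqref{eq-decomp} and \eqref{eq-riemann},
 \[
  S(t):=\sum_{\nu,K}\zeta_{\nu,K}^2(t)\leq C_\delta\|R(t)\|_1+o(1)+O(h).
 \]
 Summing \eqref{eq-tube} over the tubes, and using \eqref{eq-Z}, \eqref{eq-riemann} and \eqref{eq-decomp}, we see that the left hand side of \eqref{eq-ins1} is at most $C\tau S(t)+o(1)+O(h)+O(\rho)$. Similarly, the left hand side of \eqref{eq-ins2} is at most $CS(t)+O(h)+O(\rho)$. It remains to choose $\tau$, $h$ and $\rho$ small enough.
\end{proof}

\begin{proposition}[Exact correction]
 \label{prop-exact}
 There is a constant $C_*$, depending only on $d$, with the following property. Let $u$ be regular on $I$, let $R:I\to L^1(\R^3;\VV)$ be continuous and bounded, and let $\lambda:I\to(0,1]$ be continuous. Then there is a continuous map $\tilde u:I\times\R^3\to\Sp$, with $\tilde u-u\in H^1(I\times\R^3)$, such that $\Gamma[\tilde u]-\Gamma[u]-R$ is balanced. Moreover, for every $t\in I$, the function $(\tilde u-u)(t)$ vanishes at infinity and
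 \begin{gather}
  \label{eq-ex1}\big\|(\Lambda[\tilde u]-\Lambda[u])(t)\big\|_2\leq C_*\|R(t)\|_1^{1/2}+8\lambda(t),\\
  \label{eq-ex2}\|(\tilde u-u)(t)\|_2\leq3\lambda(t),\qquad\|(\tilde u-u)(t)\|_\infty\leq\tfrac12.
 \end{gather}
\end{proposition}

\begin{proof}
 Fix a locally finite cover of $I$ by open intervals $I_n\Subset I$, such that each point lies in at most two of them, and a continuous partition of unity $\psi_n\in C_c(I_n)$. For $q\geq0$ set
 \[
  \delta_q:=2^{-q-6},\qquad\lambda_q(t):=4^{-q}\lambda(t)^2/K_{\delta_{q+1}}.
 \]
 We define regular maps $u^{(q)}$ and continuous defects $R_q$ by induction, starting from $u^{(0)}=u$ and $R_0=R$.

 Given $u^{(q)}$ and $R_q$, we apply Lemma~\ref{lem-insert} successively for $n=1,2,\dots$, each time to the map produced by the previous application. In the $n$-th application we use the interval $I_n$, the defect $\psi_nR_q$, and the parameters $\delta_q$ and $\inf_{I_n}\lambda_q$. Each time slice is modified at most twice. We thus obtain a regular map $u^{(q+1)}$ and a field $Z_q$, the sum of the fields provided by the lemma. The new defect
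 \begin{equation}
  \label{eq-Rq}
  R_{q+1}:=R_q+Z_q-\big(\Gamma[u^{(q+1)}]-\Gamma[u^{(q)}]\big)
 \end{equation}
 is continuous with values in $L^1$, because the two maps are regular and, locally in time, differ only on a compact set. By \eqref{eq-ins1}--\eqref{eq-ins3}, at every time
 \begin{gather*}
  \|R_{q+1}\|_1\leq2\lambda_q,\qquad\|Z_q\|_1\leq K_{\delta_q}\|R_q\|_1+2\lambda_q,\\
  \big\|\Lambda[u^{(q+1)}]-\Lambda[u^{(q)}]\big\|_2\leq2\big(K_{\delta_q}\|R_q\|_1+\lambda_q\big)^{1/2},\\
  \|u^{(q+1)}-u^{(q)}\|_\infty\leq14\,\delta_q,\qquad\|u^{(q+1)}-u^{(q)}\|_2\leq2\lambda_q.
 \end{gather*}
 The series that defines $Z_q$ converges absolutely in $L^1(I\times\R^3)$, so that $Z_q$ is balanced.

 For $q\geq1$ we have $K_{\delta_q}\|R_q\|_1\leq8\cdot4^{-q}\lambda^2$, and hence
 \[
  \|Z_q\|_1\leq10\cdot4^{-q}\lambda^2,\qquad\big\|\Lambda[u^{(q+1)}]-\Lambda[u^{(q)}]\big\|_2\leq6\cdot2^{-q}\lambda.
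 \]
 Therefore $u^{(q)}$ converges uniformly to a continuous map $\tilde u$, and $u^{(q)}-u\to\tilde u-u$ in $H^1(I\times\R^3)$. For every $t$ the increments of $Du^{(q)}(t)$ are summable in $L^2$, so that $Du^{(q)}(t)\to D\tilde u(t)$ a.e. Consequently $\Lambda[u^{(q)}]\to\Lambda[\tilde u]$ and $\Gamma[u^{(q)}]\to\Gamma[\tilde u]$ a.e.\ on each time slice.

 Summing the estimates we obtain \eqref{eq-ex1}, with $C_*=2K_{\delta_0}^{1/2}$, and \eqref{eq-ex2}. The function $(\tilde u-u)(t)$ vanishes at infinity, being a uniform limit of functions with compact support. Finally, summing \eqref{eq-Rq} over $q$ gives
 \[
  \Gamma[\tilde u]-\Gamma[u]-R=\sum_{q\geq0}Z_q,
 \]
 and the right hand side is balanced, since the series converges in $L^1(I\times\R^3)$.
\end{proof}


\section{Proof of Theorem \ref{result}}

Let $\Sigma$, $u$ and $R$ be given by Proposition~\ref{prop-approx}, for a small $\ep$ to be chosen. The components of $(0,\infty)\setminus\Sigma$ are bounded open intervals. On each of them we apply Proposition~\ref{prop-exact}, with
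\[
 \lambda(t):=\ep'\min\{1,\operatorname{dist}(t,\Sigma)\},\qquad0<\ep'\leq\ep.
\]
Setting $\tilde u(t):=u(t)$ for $t\in\Sigma$, we obtain a map $\tilde u$ on $[0,\infty)\times\R^3$. We show that it has the required properties.

\begin{proof}[Proof of Theorem~\ref{result}: parts (a) and (b)]
 By \eqref{eq-ex1} and Proposition~\ref{prop-approx}(iv), for every $t\notin\Sigma$
 \begin{equation}
  \label{eq-final}
  \sqrt{2\,\EE[\tilde u](t)}\leq\sqrt{2(\EE_0+C\ep)}+C_*\sqrt\ep+8\ep.
 \end{equation}
 We fix $\ep$ so small that the right hand side is less than $\sqrt{2(\EE_0+\eta)}$. As $\Sigma$ is countable, this gives \eqref{eq-enineq}.

 By \eqref{eq-ex2}, on each component the function $\tilde u-u$ tends to zero in $L^2$ at both endpoints, so that its extension by zero belongs to $H^1(\R^4)$. These extensions live on disjoint time intervals and, together with their first derivatives, are bounded in $L^2(\R^3)$ uniformly in $t$. Their sum thus converges in $H^1((0,T)\times\R^3)$ for every $T$. Hence $\tilde u\in H^1_{\text{loc}}([0,\infty)\times\R^3)$, its derivative is the one computed on the components, and $\tilde u(0)=u_0$.

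 It remains to check \eqref{eq-weak}. By Proposition~\ref{prop-approx}(iii), this identity holds for $\Gamma[u]+R$. The field $\Gamma[\tilde u]-\Gamma[u]-R$ is locally integrable on $[0,\infty)\times\R^3$, by the energy bounds, and its restriction to each component is balanced. Summing over the components, we see that it does not contribute to the left hand side of \eqref{eq-weak}. Therefore $\tilde u$ is a global weak solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{result}: parts (c) and (d)]
 Part (c) follows from \eqref{eq-ex1} and Proposition~\ref{prop-approx}(v), since $\lambda(t)\leq t$.

 By Proposition~\ref{prop-approx}(i), the maps $u(t)$ extend continuously to $\R^3\cup\{\infty\}$, with value $y_\infty$ at infinity, and depend continuously on $t$ in the uniform norm. Hence they are all homotopic to $u_0$. By Proposition~\ref{prop-exact}, $\tilde u(t)$ is continuous and has the same limit at infinity. In view of \eqref{eq-ex2}, the maps $N\big((1-s)u(t)+s\tilde u(t)\big)$, with $s\in[0,1]$, form a homotopy between $u(t)$ and $\tilde u(t)$.
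\end{proof}

\begin{proof}[Proof of Theorem~\ref{result}: part (e)]
 Fix a component $I$ of $(0,\infty)\setminus\Sigma$ and a function $\phi\in C_c^\infty(I\times\R^3;\R^m)$ with $\Pi(u)\phi\not\equiv0$. For small $s$, set
 \[
  u^s:=N(u+s\phi),\qquad R^s:=R+\Gamma[u]-\Gamma[u^s].
 \]
 The pair $(u^s,R^s)$ satisfies (ii), (iii) and (v) of Proposition~\ref{prop-approx}, and also the bounds in (iv) up to an error $O(|s|)$. Moreover, $u^s-u$ is Lipschitz, compactly supported and uniformly small. Since we left a margin after \eqref{eq-final}, the previous arguments apply to $(u^s,R^s)$ for all small $s$ and all $\ep'\in(0,\ep]$.

 They produce maps satisfying (a)--(d) whose distance from $u^s$ in $L^\infty(0,\infty;L^2)$ is at most $3\ep'$. As $\ep'$ is arbitrary, the closure of the set of such maps contains the nonconstant continuous curve $s\mapsto u^s$. Hence this set is infinite.
\end{proof}


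\section{Examples}
\label{sec-examples}

We conclude by writing the result in the customary notation of the two models, and by pointing out two special classes of data. Positive coupling constants in \eqref{eq-lag} can be removed by a dilation of space-time.

\bigskip
\noindent\textbf{1. The Skyrme model.} Let $d=3$, identify $\mathbb S^3$ with the unit quaternions, that is with $SU(2)$, and set $A_\alpha=u^{-1}\partial_\alpha u$. The quaternion $u^{-1}J^\alpha$ is a linear function of $u\wedge J^\alpha$. Hence the maps of Theorem~\ref{result} solve
\[
 \partial_\alpha\Big(A^\alpha+\frac14\big[A_\beta,[A^\alpha,A^\beta]\big]\Big)=0
\]
in the sense of distributions, as well as the analogous equation for the currents $\partial_\alpha u\,u^{-1}$. Item (d) says that the \emph{baryon number} $\deg u(t)$ is constant.

\bigskip
\noindent\textbf{2. The Faddeev model.} Let $d=2$ and $H_{\alpha\beta}=u\cdot(\partial_\alpha u\times\partial_\beta u)$. Then \eqref{eq-noether} reads
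\[
 \partial_\alpha\big(u\times\partial^\alpha u+H^{\alpha\beta}\,\partial_\beta u\big)=0,
\]
and item (d) says that the \emph{Hopf invariant} of $u(t)$ is constant.

\bigskip
\noindent\textbf{3. Data outside the hyperbolic regime.} At a point where $\nabla u_0=0$, the principal part of the linearized equation, in the tangent directions orthogonal to $u_1$, is
\[
 -\partial_t^2+(1-|u_1|^2)\,\Delta.
\]
This operator is \emph{elliptic} when $|u_1|>1$, so that the standard local theory does not apply, even to smooth data. Such data are covered by Theorem~\ref{result}.

\bigskip
\noindent\textbf{4. The vacuum.} Let $u_0$ be constant and $u_1=0$. By item (e), there are nonconstant weak solutions with these data and with arbitrarily small energy. On the other hand, \eqref{eq-enineq} with $\eta=0$ forces $u\equiv u_0$. Thus (e) cannot be extended to $\eta=0$. Whether (a)--(d) can is a question that we leave open.


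\end{document}
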